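# Error Exponents for Broadcast Channels with Degraded Message Sets: Unbounded Multi-Letter Gains and Uncomputability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the broadcast channel in which two receivers decode a common message and one of them also decodes a private message. The known general lower bounds on its error exponents come from single-letter superposition ensembles. We show that they can be improved by an arbitrarily large factor. For every $j\ge3$ we construct a channel on which parity checks across $k\le j$ letters multiply both exponents by $k$, and on which no code beats $k=j$, up to a factor $1+\varepsilon$.

We then show that no formula can close the gap in general: the optimal exponent region is not computable. Both results persist under list decoding, and both have versions for physically degraded channels.

## 1. Introduction

In a broadcast channel with degraded message sets, the *weak* receiver decodes a common message, and the *strong* receiver decodes this message together with a private one. Körner and Marton [3] determined the capacity region. It is achieved by the superposition codes of Cover [1] and Bergmans [2], in which the common message selects a cloud and the private message selects a codeword in that cloud.

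Lower bounds on the two error exponents were first obtained with suboptimal decoders, by Gallager [4] and by Körner and Sgarro [5]. Kaspi and Merhav [6] analyzed optimal decoding and found two attainable pairs that depend on both rates. Averbuch and Merhav [7] improved these by computing the exact exponents of the constant composition ensemble. Expurgated bounds were added in [8], and erasure decoding was treated in [9]. All these ensembles are described by a single-letter distribution.

With one receiver, random coding is optimal above the critical rate, and list decoding attains the sphere-packing exponent [10]. One would like a similar formula for two receivers, exact once low-rate effects are set aside. We first give codes that beat the known exponents by any prescribed factor, with a matching converse. We then prove that the desired formula does not exist.

Both results come from one construction. The channel forces a good code to leave a prescribed pattern of input bits undetermined at almost every letter. The exponents are then governed by the variance of the information that a block of letters reveals. Parity checks let $j$ letters share one random fluctuation, which divides this variance by $j$. The patterns can be chosen so that arranging such checks is an undecidable problem.

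Gains from linear structure are known for multiple-access exponents, where they come from expurgation [11]. Boche and Deppe [12] study the computability of single-user reliability functions for channels given by computable real numbers, whereas our channels are rational. Our undecidable problem is the subgroup test of [13], [14]. It has also been applied to quantum capacity [15]. That work likewise lets channel uses represent the points of a finite action, and exploits near equality in an information bound over a range of sampling densities.

Section 2 fixes the setting and Section 3 states the results. Sections 4 and 5 derive the attainable exponents and the converse. Section 6 treats degraded channels. Three auxiliary arguments are given in the Appendix.

## 2. Preliminaries

Logarithms are to base 2, and $[x]^+=\max(x,0)$. We write $I(p,V)$ for the mutual information of a channel $V$ with input law $p$. A subscript $-t$ omits coordinate $t$.

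The common rate is $R_{yz}$ and the private rate is $R_y$. The strong and weak decoders observe the outputs $Y$ and $Z$ of discrete memoryless channels $W_1$ and $W_2$. For fixed rates, $\mathcal E$ is the set of pairs $(E_y,E_z)\ge0$ for which some sequence of codes has both average error probabilities tending to zero, with exponents at least $E_y$ and $E_z$. The larger set $\mathcal E^{\rm list}$ allows each decoder a list of size $2^{o(n)}$.

A *$k$-letter ensemble* is a law $P$ of $(U,X)$, where $X$ consists of $k$ input letters and $U$ has any finite alphabet. For a test channel $V$ from $(U,X)$ to $k$ output letters, let $D(V)$ be its conditional divergence from the true channel. By [7, Theorem 1], applied to blocks of $k$ letters, the exact exponents per block of constant composition superposition coding are

$$E_s=\min_V\Big\{D(V)+\big[\min\{I_V(UX;Y)-k(R_y+R_{yz}),\ I_V(X;Y|U)-kR_y\}\big]^+\Big\},$$

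$$E_w=\min_V\Big\{D(V)+\big[I_V(U;Z)+[I_V(X;Z|U)-kR_y]^+-kR_{yz}\big]^+\Big\}.$$

Let $\mathcal E_k^{\rm r}\subseteq\mathcal E$ consist of the pairs with $kE_y<E_s$ and $kE_z<E_w$ for some $P$. It is contained in the set $\mathcal E_k^{\rm sp}$ of pairs for which some $P$ satisfies

$$D(V)\le kE_y\ \Rightarrow\ I_V(X;Y|U)\ge kR_y,\tag{1}$$

$$D(V)\le kE_z\ \Rightarrow\ I_V(U;Z)\ge kR_{yz}\ \text{ or }\ I_V(UX;Z)\ge k(R_y+R_{yz}).\tag{2}$$

We use two further results.

**Junta theorem (Bourgain [16]).** For each $\varepsilon>0$ there is $c_\varepsilon>0$, and for each integer $\ell\ge1$ there is then $J$, with the following property. Every $\pm1$-valued function on a Boolean cube whose Fourier weight above degree $\ell$ is at most $c_\varepsilon\ell^{-2/3}$ agrees, outside a set of measure $\varepsilon$, with a function of at most $J$ coordinates.

**Subgroup tests ([13], [14]).** An algorithm maps each Turing machine to a finite subset $\mathcal K$ of a finitely generated free group and a family $\mathcal D$ of subsets of $\mathcal K$. Say that a point $v$ of an action *passes* if $\mathrm{Stab}(v)\cap\mathcal K\in\mathcal D$. If the machine halts, then all points of some finite action pass. Otherwise, a fixed positive fraction of the points fails in every finite action.

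This form is obtained by merging the finitely many challenges of the test in [13].

## 3. Main Results

### 3.1 The gain from multi-letter codes

Put $\Omega(E)=\{(E_y,E_z)\ge0:\sqrt{E_y}+\sqrt{E_z}\le\sqrt E\}$, so that $\Omega(kE)=k\,\Omega(E)$.

**Theorem 1.** For every $j\ge3$ and $\varepsilon\in(0,1)$ there are a channel, a rate pair and $E^\circ>0$ such that, for $k=1,\dots,j$,

$$\Omega\big((1-\varepsilon)kE^\circ\big)\subseteq\mathcal E_k^{\rm r}\subseteq\mathcal E_k^{\rm sp}\subseteq\Omega\big((1+\varepsilon)kE^\circ\big),$$

and $\mathcal E^{\rm list}\subseteq\Omega\big((1+\varepsilon)jE^\circ\big)$.

**Theorem 2.** For every $j\ge3$ and $\varepsilon\in(0,1)$ there are a physically degraded channel, a rate pair and $E_y,E^\circ>0$ with the following property. The supremum of the weak exponents compatible with $E_y$ lies between $(1\pm\varepsilon)kE^\circ$ in $\mathcal E_k^{\rm r}$ and $\mathcal E_k^{\rm sp}$, for $k\le j$. It lies between $(1\pm\varepsilon)jE^\circ$ in $\mathcal E$ and $\mathcal E^{\rm list}$.

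On the channel of Theorem 1, the pairs of [6] and [7] can therefore be multiplied by almost $j$, for both decoders at once. The new pairs are optimal within a factor arbitrarily close to one.

The expurgation of [8] does not recover this gain, since its exponents also obey (1) and (2) with $k=1$, up to closure. Condition (1) is the sphere-packing bound inside a cloud. Condition (2) follows by taking, in the minimizations of [8], a competing pair that is conditionally independent of the transmitted pair given the output. The proofs below do not use this observation.

### 3.2 Uncomputability

**Theorem 3.** No algorithm, given a physically degraded channel, a rate pair and $E_y>0$, all rational, produces a sequence of upper bounds converging to

$$\sup\{E_z:(E_y,E_z)\in\mathcal E\}.$$

For general channels, the same holds for $\sup\{E:(E,E)\in\mathcal E\}$ and for the largest exponent of either decoder. All these statements remain true for $\mathcal E^{\rm list}$.

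In particular, no computable single-letter or finite-letter formula describes the region. The list statement shows that the cause is not the low-rate difficulty of the single-user problem. Our channels are specially designed and have large alphabets. We make no claim about particular channels such as the binary symmetric one.

### 3.3 The underlying correspondence

A *system* of arity $j\ge3$ has a set $\mathcal H$ of $q\ge2$ *names* and a nonempty finite set of *types*. A type $\sigma$ specifies:

- a *position* $i(\sigma)\in\{1,\dots,j\}$;
- a *color* $c(\sigma,h)$ for every name $h$;
- an equivalence relation on its *slots* $(h,l)$, $h\in\mathcal H$, $l\ne i(\sigma)$, in which equivalent slots have the same $l$.

A *partial solution* gives each of finitely many *sites* a type and, for each $h$, partitions the sites into $h$-*blocks*. The sites of an $h$-block have distinct positions and the same color for $h$. Slot $(h,l)$ of a site is *filled* by the member of its $h$-block in position $l$, if there is one. Equivalent slots must be filled by the same site or both be empty.

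Let $\beta_k$ be the least number of blocks in a partial solution on $k$ sites, divided by $qk$, and let $\beta=\inf_k\beta_k$. Then $1/j\le\beta_k\le1$, and $\beta_k=1/j$ exactly when all slots can be filled.

**Proposition 1.** Given a system and a rational $\varepsilon\in(0,1)$, one can compute $M,\Lambda,\delta_0$ and, for each $\delta=2^{-i}\le\delta_0$, a rational channel and rate pair with the following properties. Put

$$\Gamma=\Lambda\delta^2,\qquad E^\circ=\frac{\Gamma^2}{2\ln2\cdot M^2q}.$$

(a) For all $k$ and all such $\delta$, $\ \Omega((1-\varepsilon)E^\circ/\beta_k)\subseteq\mathcal E_k^{\rm r}$.

(b) For sufficiently small $\delta$, $\ \mathcal E^{\rm list}\subseteq\Omega((1+\varepsilon)E^\circ/\beta)$.

(c) For fixed $k$ and sufficiently small $\delta$, $\ \mathcal E_k^{\rm sp}\subseteq\Omega((1+\varepsilon)E^\circ/\beta_k)$.

**Proposition 2.** One can also compute a physically degraded rational channel, rational rates and a rational $E_y>0$ for which (a)–(c) hold in the following sense: each region is replaced by its section $\{E_z\}$ at this $E_y$, and $\Omega(E)$ is replaced by $[0,E]$.

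*Proof of Theorems 1 and 2.* Take two names, one type per position, one color and no nontrivial equivalences. Then $\beta_k=1/k$ for $k\le j$, and $\beta=1/j$. ∎

*Proof of Theorem 3.* Appendix A.3 maps a Turing machine to a system of arity 3, with $\beta_k=1/3$ for some $k$ if the machine halts and $\beta>1/3$ otherwise. Apply Proposition 2.

If the machine halts, the supremum is at least $3(1-\varepsilon)E^\circ$ for every $\varepsilon$ and every $\delta\le\delta_0$. If it does not halt, the supremum is strictly smaller for some $\varepsilon$ and $\delta$. Running the supposed algorithm on all $(\varepsilon,\delta)$ in parallel would thus recognize the non-halting machines, which is impossible. The other claims follow in the same way from Proposition 1, with thresholds divided by four for the joint exponent. ∎

## 4. Derivation of the Attainable Exponents

In this section we construct the channel and prove Proposition 1(a).

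### 4.1 The channel

The *states* are the $m=2^q$ elements of $\mathcal A=\{\pm1\}^{\mathcal H}$. A *view* $\xi$ is a type $\sigma$ together with a state $\xi(h,l)$ for every slot, equal on equivalent slots. Given $\xi$ and a state $a$, let $\mathbf a_h=(a_1,\dots,a_j)$ have $a$ in position $i(\sigma)$ and $\xi(h,l)$ in every other position $l$.

Write $\mathbf e$ for unit vectors and put $u_a=m\mathbf e_a-(1,\dots,1)\in\mathbb Z^{\mathcal A}$. These vectors sum to zero, and no two are parallel. Define

$$\mathbf k(a,\xi)=\Big(\mathbf e_\sigma\otimes u_a,\ \big(\mathbf e_{c(\sigma,h)}\otimes u_{a_1}\otimes\dots\otimes u_{a_j}\big)_{h\in\mathcal H}\Big),$$

where component $h$ uses $\mathbf a_h$. Let $\mathbf g=(\mathbf g_0,(\mathbf g_h)_h)$ have distinct powers of $32m^j$ as its entries. Set $G=m^j\|\mathbf g\|_1$, $M=\lceil9Gj/\varepsilon\rceil$, and

$$g_0(\sigma,a)=\langle\mathbf g_0,\mathbf e_\sigma\otimes u_a\rangle,\qquad g_h(c,\mathbf a)=\langle\mathbf g_h,\mathbf e_c\otimes u_{a_1}\otimes\dots\otimes u_{a_j}\rangle+M\prod_la_l(h),$$

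$$\kappa(a,\xi)=g_0(\sigma,a)+\sum_hg_h(c(\sigma,h),\mathbf a_h).$$

The integer functions $g_0$ and $g_h$ sum to zero in each state argument. Since $M>8G$, the choice of $\mathbf g$ gives:

**(P)** A signed sum of at most eight values of $\kappa$ vanishes only if the corresponding sum of the vectors $\mathbf k$ vanishes.

In particular, $\kappa(\cdot,\xi)$ determines $\xi$.

Choose an integer $N_0$ larger than all $|g_0|$ and $|g_h|$. The *core* of an input letter is a vector $x\in\mathbb F_2^d$. Each of its bits has a *class* in $\mathcal A$, and $x[a]$ denotes the bits of class $a$. The bits are as follows.

- For each $(h,c,\mathbf a)$ there are $N_0-g_h(c,\mathbf a)$ *checks*. A check has one bit for each position $l$, of class $a_l$.
- For each $(\sigma,a)$ there are $N_0+g_0(\sigma,a)$ bits of class $a$ *owned* by $\sigma$.
- Padding bits make the size of every class equal to $d/m$.

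The *active* bits of a type $\sigma$ are those it owns and the position-$i(\sigma)$ bits of the checks with $c=c(\sigma,h)$. The *pattern* $F(\xi)$ consists of the active bits, except those of checks with $a_l=\xi(h,l)$ for all $l\ne i(\sigma)$. Counting gives

$$\#\{\text{bits of class }a\text{ in }F(\xi)\}=b_0+\kappa(a,\xi),\qquad b_0=qN_0(m^{j-1}-1)+N_0.\tag{3}$$

Thus distinct views have distinct patterns, all of size $b_3=mb_0$.

For a law $p$ on $\mathbb F_2^d$, let $H_i$ be the entropy of bit $i$ and put

$$\Delta_F(p)=\sum_{i\in F}(1-H_i)+\sum_{i\notin F}H_i+\Big(\sum_iH_i-H(p)\Big),\qquad\Delta(p)=\min_\xi\Delta_{F(\xi)}(p).$$

Then $\Delta_F(p)=0$ means that the bits in $F$ are jointly uniform and the others are fixed.

The channel $V_0$ draws a uniform state $T$ and outputs $(T,x[T])$. The channel $V_3$ is the identity. Appendix A.1 supplies two more channels.

**Lemma 1.** One can compute rational channels $V_1,V_2$ and rational numbers $b_1,b_2$ and $c\in(0,1]$ such that the functions $J_\nu(p)=I(p,V_\nu)-b_\nu$ satisfy

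$$J_1-J_2\le-c\Delta,\qquad|J_\nu|\le\Delta\quad(\nu=0,1,2,3).$$

For $V_1$ and $V_2$, every row has the same rational divergence from the output law of the uniform input.

Put $b=b_1-b_2$. Evaluating at a point mass shows $b>0$, and clearly $b\le d$.

Each receiver sees the core through $V_0$, $V_1$ or $V_2$, and is told which one was used. The three probabilities are

$$\lambda^Y=(1-\delta-\delta^3,\ \delta,\ \delta^3),\qquad\lambda^Z=(1-\delta-\delta^3,\ \delta^3,\ \delta).$$

A letter also contains $L=3d/\delta^2$ *extra* bits. The strong receiver sees them exactly. The weak receiver sees each through an independent erasure of probability $\delta^3$. This defines $W_1$ and $W_2$.

The uniform input achieves their capacities $C_1$ and $C_2$, which are rational. Since $\delta^3L=3d\delta$, we have $C_1\ge C_2+\delta b+\delta d$. The rates are

$$R_y=d+1,\qquad R_y+R_{yz}=C_2+\delta b-\Gamma.\tag{4}$$

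### 4.2 The ensemble

Fix a partial solution on $k$ sites with $\beta_kqk$ blocks, and identify sites with letters. Two sites are *mates* if they share a block. Let $\mathbf 1$ be the all-ones state.

Define a subspace of $(\mathbb F_2^d)^k$ as follows. Inactive bits are zero. For each $h$-block, of color $c$, consider the checks $(h,c,\mathbf a)$ with $a_l=\mathbf 1$ at every position missing from the block. The active bits of each such check, taken over the sites of the block, must sum to zero.

The variable $U$ specifies a uniformly random coset of this subspace, and the core input is uniform on that coset. It also specifies uniformly random extra bits, with one exception. With probability $\varrho/(d+2)$, signalled by a flag in $U$, the first $d+2$ extra bits of every letter are left uniform given $U$. The whole input is then uniform, and $\varrho\in[0,d+2]$ is a free parameter.

Draw a state $T_t$ at every site, and let $S$ be the set of sites that do not use $V_0$. Let $r(T;S)$ be the rank, on the subspace, of the bits revealed outside $S$. Each completely revealed constraint reduces the rank by one. Hence

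$$r(T;\emptyset)=\text{const}+\sum_tg_0(\sigma_t,T_t)+\sum_{\text{blocks}}g_h(c,\mathbf a),\tag{5}$$

where $\mathbf a$ lists the states of the block, with $\mathbf 1$ in the missing positions. Put $\mu=\mathbf E\,r(T;S)/k$, which is the same for both receivers.

Call a site of $S$ *isolated* if it has no mate in $S$. Given $U$ and the outputs outside $S$, the cores of the isolated sites are independent, because no constraint meets two of them. Each has a law $p_t$ with $\Delta(p_t)=0$. Its view carries the states of the mates in the filled slots and $\mathbf 1$ in the empty slots. Thus $I(p_t,V_\nu)=b_\nu$.

### 4.3 The strong decoder

Here $C$ denotes a sufficiently large constant, computable from the system and $M$. Let $V$ be a test channel with $D(V)=kx$. Given the input, we lift it to a law of the noise variables with the same divergence.

Bernstein's moment bound and the Gibbs variational principle give the following standard inequality [19]. If $\Xi$ is a sum of independent variables, each within $C$ of its mean, with total variance at most $kv$, then

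$$\mathbf E_V\Xi\ge\mathbf E\,\Xi-k\big(\sqrt{2\ln2\cdot vx}+Cx\big).\tag{6}$$

By concavity, (6) may be applied conditionally on $(U,X)$ and then averaged.

Mutual information is at least the mean logarithmic ratio of any trial posterior to the prior. Take the true posterior based on the extra bits, the outputs outside $S$, and the isolated sites that use $V_1$. The logarithmic ratio is the number of free extra bits plus

$$r(T;S)+\sum_{t\text{ isolated, using }V_1}\log\frac{V_1(Y_t|X_t)}{(p_tV_1)(Y_t)}.\tag{7}$$

Its total mean is at least $k(\varrho+\mu+\delta b_1-C\delta^2)$.

Write (7) as $r(T;\emptyset)+\sum_tw_t$, charging each block that meets $S$ to its first site in $S$. Each $w_t$ is bounded, vanishes unless $t\in S$, and depends only on the noise at $t$ and its mates. Apply (6) separately to three kinds of sums.

- The terms of (5) proportional to $M$ are independent signs, one per block. They have $v=M^2q\beta_k$.
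- The other terms of (5) form $q+1$ sums of independent variables. The corresponding values of $\sqrt v$ add up to at most $G$.
- The $w_t$ split into a bounded number of sums of independent variables, each with $v=O(\delta)$.

With

$$\psi(x)=\big(M\sqrt{q\beta_k}+G\big)\sqrt{2\ln2\cdot x}+C\big(\sqrt{\delta x}+x\big),$$

we obtain

$$\tfrac1kI_V(X;Y|U)\ge\mu+\delta b_1+\varrho-C\delta^2-\psi(x).\tag{8}$$

The ordinary information density of the uniform input is a sum of independent terms with mean $C_1$ and bounded fluctuations. Hence

$$\tfrac1kI_V(UX;Y)\ge R_y+R_{yz}+\delta d-C(\sqrt x+x).\tag{9}$$

### 4.4 The weak decoder

Use the trial channel from $U$ to $Z$ in which the core at each site of $S$ is replaced by a fresh uniform one, except at the isolated sites that use $V_2$. Its output law is that of the uniform input. Its information density is

$$(k-|S|)\frac dm-r(T;S)+\sum_{t\text{ isolated, using }V_2}\log\frac{(p_tV_2)(Z_t)}{\bar V_2(Z_t)}+\#\{\text{unerased extra bits specified by }U\},$$

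where $\bar V_2$ is the output law of $V_2$ under the uniform input.

By Lemma 1, each term of the sum has mean equal to the capacity of $V_2$ minus $b_2$. Given $U$, the last term has variance at most $3d\delta k$. The same three applications of (6), and one for the erasures, give

$$\tfrac1kI_V(U;Z)\ge C_2-\mu-\delta b_2-\varrho-C\delta^2-\psi(x).\tag{10}$$

### 4.5 Choice of the parameters

Let $(E_y,E_z)\in\Omega((1-\varepsilon)E^\circ/\beta_k)$. Since $\beta_k\ge1/j$ and $G\sqrt j/M\le\varepsilon/4$,

$$\psi(E_y)+\psi(E_z)\le(1-\varepsilon/4)\Gamma+O(\delta^{5/2}).$$

Choose $\varrho$ so that the right side of (8) at $x=E_y$ equals $R_y+E_y+\delta^2$. By (4), the right side of (10) at $x=E_z$ is then

$$R_{yz}+\Gamma-(2C+1)\delta^2-E_y-\psi(E_y)-\psi(E_z).$$

Take $\Lambda=\lceil16(C+1)/\varepsilon\rceil$. For $\delta$ below a computable $\delta_0$, independent of $k$, the last expression exceeds $R_{yz}+E_z$. For such $\delta$ we also have $\varrho\in[0,d+2]$, and the right side of (9) at $x=E_y$ exceeds $R_y+R_{yz}+E_y$. Thus $E_s>kE_y$ and $E_w>kE_z$, which proves (a). ∎

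## 5. Derivation of the Converse Bound

In this section the system, $M$ and $\Lambda$ are fixed. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in the block length and the code.

### 5.1 A necessary condition

Let $U_0$ be the common message of a code of length $n$, or the auxiliary variable of an ensemble with $n=k$. From now on $X,Y,Z$ denote the core parts only. Let $X'$ be the extra input bits and $U=(U_0,X')$.

A *tilt* of size $N$ and strength $\theta=O(\delta^2)$ changes only the law of the states. For each value of $(U,X)$ it either does nothing, or biases $N$ independent uniform signs, which are functions of the states, so that they are independent with mean $\theta$. Its divergence is at most $ND_\theta$, where

$$D_\theta=(1+O(\theta^2))\,\theta^2/(2\ln2).$$

We say that it is *affordable* for an exponent $E$ if $\theta=0$ or $ND_\theta/n<E$, with a fixed margin as $n\to\infty$.

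Let $\tilde Y,\tilde Z$ be the outputs under tilts affordable for $E_y,E_z$. For codes, the law of large numbers for the likelihood ratio shows that both error probabilities still vanish. Fano's inequality, which also covers lists of size $2^{o(n)}$, gives for large $n$

$$n(R_y-\delta^3)\le H(X'|U_0)+I(X;\tilde Y|U),\qquad n(R_{yz}-\delta^3)\le I(U_0;\tilde ZZ'),\tag{11}$$

where $Z'$ is the weak receiver's view of $X'$.

All classes have the same size, so a tilt does not change the mean information density of $W_2$ relative to the uniform input. Hence $I(UX;\tilde ZZ')\le n(C_2+O(\delta^4))$. By (4) and $b>0$, this excludes the second alternative in (2). So (11) holds for the ensembles defining $\mathcal E_k^{\rm sp}$ as well.

Next, Shearer's inequality for the erasures gives

$$I(XX';\tilde ZZ'|U_0)\ge(1-\delta^3)H(X'|U_0)+I(X;\tilde Z|U).$$

Multiply the first inequality in (11) by $1-\delta^3$ and add the second. Using (4), we get

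$$\tfrac1n\big[I(X;\tilde Y|U)-I(X;\tilde Z|U)\big]\ge\delta b-\Gamma-O(\delta^3).\tag{12}$$

**Lemma 2.** Fix $\eta,A>0$, and let $\delta$ be sufficiently small. Suppose that $(U,X)$ satisfies (12) without tilts. Suppose also that every partial solution on between $(1-\eta)n$ and $n$ sites has at least $N$ blocks. Then, for $0\le\theta_y,\theta_z\le A\delta^2$, there are tilts of size $N$ and strengths $-\theta_y,\theta_z$ such that

$$\tfrac1n\big[I(X;\tilde Y|U)-I(X;\tilde Z|U)\big]\le\delta b-(\theta_y+\theta_z)(M-G)\frac Nn+\eta\delta^2.$$

*Proof of Proposition 1(b) and (c).* If (b) fails, decrease the exponents until $\sqrt{E_y}+\sqrt{E_z}=\sqrt{(1+\varepsilon)E^\circ/\beta}$. Take $N=\lfloor(1-\eta)\beta qn\rfloor$ and

$$\theta_y=(1-\eta)\sqrt{2\ln2\cdot E_yn/N},\qquad\theta_z=(1-\eta)\sqrt{2\ln2\cdot E_zn/N}.$$

These tilts are affordable. Lemma 2 and (12) give, as $n\to\infty$,

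$$(1-\eta)^{3/2}(1-G/M)\sqrt{1+\varepsilon}\;\Gamma\le\Gamma+2\eta\delta^2.$$

Since $(1-G/M)\sqrt{1+\varepsilon}>1$, this is false for small $\eta$. For (c), repeat the argument with $n=k$, $\eta<1/k$ and $N=\beta_kqk$. ∎

The rest of this section proves Lemma 2.

### 5.2 Intermediate observations

For $\lambda=(\lambda_0,\dots,\lambda_3)$, let $O^\lambda$ be the observation that independently uses $V_\nu$ at each site with probability $\lambda_\nu$, and erases the site otherwise. Extend $\lambda^Y$ and $\lambda^Z$ by $\lambda_3=0$. Let $t$ be a uniformly random site, and let $p_t^\lambda$ be the law of $X_t$ given $(U,O^\lambda_{-t})$. All expectations below include the average over $t$.

Information is multilinear in the probabilities at the different sites. As in the area theorem [18], it follows that

$$\Phi(\lambda)=\tfrac1nI(X;O^\lambda|U)-\sum_\nu\lambda_\nu b_\nu\quad\text{satisfies}\quad\frac{\partial\Phi}{\partial\lambda_\nu}=\mathbf E\,J_\nu(p_t^\lambda).\tag{13}$$

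Put $\mathbf v=(0,1,-1,0)$. By Lemma 1, the derivative of $\Phi$ in direction $\alpha\mathbf v+\zeta$, for $\alpha\ge0$, is at most $(\|\zeta\|_1-c\alpha)\mathbf E\Delta$. By (12), $\Phi(\lambda^Z)-\Phi(\lambda^Y)\le2\Gamma$.

Let $s=c\delta/48$. Consider a feasible center $\lambda^*=\frac12(\lambda^Y+\lambda^Z)+\alpha_0\mathbf v+\zeta$, with $|\alpha_0|\le s$ and $\|\zeta\|_1\le12s$. Then $\Phi$ is nonincreasing along the path

$$\lambda^Z\ \to\ \lambda^*-s\mathbf v\ \to\ \lambda^*+s\mathbf v\ \to\ \lambda^Y.$$

The middle segment loses at most $2\Gamma$. Some point on it therefore has $\mathbf E\Delta\le\Gamma/(cs)=O(\delta)$.

Apply this first with $\alpha_0=0$ and $\zeta=0$, obtaining a point $\lambda^0$. Apply it again with the centers $\lambda^0-2s(1,1,1,0)$ and $\lambda^0+2s(-1,-1,-1,3)$, obtaining $\lambda^-$ and $\lambda^+$. Write $O=O^{\lambda^0}$.

Call an observation *intermediate* if, site by site, it is an upgraded version of $O^{\lambda^-}$ and a degraded version of $O^{\lambda^+}$. This includes any observation obtained from $O$ by erasing, or replacing by $X_t$, with additional probability at most $s$ for each of $V_0,V_1,V_2$.

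For an observation $O'$, put $\ell_t^{O'}(a)=-\log P(X_t[a]\mid U,O'_{-t})$. Since $|J_0|\le\Delta$ at $\lambda^\pm$, data processing gives

$$\mathbf E\,\ell_t^{O'}(T_t)=b_0+O(\delta)\qquad\text{for every intermediate }O'.\tag{14}$$

If one intermediate observation is a function of another, their conditional laws of $X_t[a]$ thus have mean divergence $O(\delta)$. By Pinsker's inequality, the two functions $\ell_t$ differ by $o(1)$ in $L^1$.

### 5.3 Recovering a partial solution

Let $\xi_t^0$ be a view attaining $\Delta(p_t^{\lambda^0})$. Let $\Theta_t$ record which channel is used at $t$ and the internal noise of $V_1$ or $V_2$. Write $\Theta_t=0$ when $V_0$ is used. Then $O$ is a function of $(X,T,\Theta)$.

Erase each site that uses $V_\nu$ with probability $s/\lambda_\nu^0$. The result is intermediate. With probability $1-O(\delta)$, the posterior probabilities of the individual bits of $X_t$ change by less than $0.1$, and $\Delta(p_t^{\lambda^0})<0.01$. On this event, $F(\xi_t^0)$ is the set of bits whose new posterior probability lies in $[1/4,3/4]$. Consequently:

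> Redrawing noise at the erased sites, from its conditional law, changes $\xi_t^0$ with probability $O(\delta)$.

First redraw $\Theta$. Given an erasure, $\Theta_t$ has a law $\pi$ that gives mass $1/3$ to each of the three channels. The one-site redrawing operator is self-adjoint and positive semidefinite, with Dirichlet form $3s\,\mathrm{Var}_\pi f$. Also,

$$\mathrm{Var}f\le\mathbf E(f-f(0))^2\le3\delta\,\mathbf E_\pi(f-f(0))^2\le12\delta\,\mathrm{Var}_\pi f.$$

So this operator, and its tensor powers, have spectral gap at least $s/(4\delta)=c/192$. Apply this to the indicators of the values of $\xi_t^0$. The most likely value $\xi_t=\xi_t(U,X,T_{-t})$ of $\xi_t^0$, given $(U,X,T)$, then satisfies $P(\xi_t\ne\xi_t^0)=O(\delta)$.

Next, every site is erased with conditional probability at least $s$. Let $T^{(s)}$ be obtained by redrawing each state independently with probability $s$. We may couple these sites to lie among the erased ones, which gives

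$$P\big(\xi_t(T)\ne\xi_t(T^{(s)})\big)=O(\delta)=O(s).\tag{15}$$

The function $p\mapsto\mathbf E_p(-\log p(X[a])-b_0-\kappa(a,\xi))^2$ is continuous on the simplex. By (3), it vanishes when $\Delta_{F(\xi)}(p)=0$. Therefore

$$\mathbf E\big(\ell_t^O(T_t)-b_0-\kappa(T_t,\xi_t)\big)^2=o(1).\tag{16}$$

For fixed $(U,X)$, define $r(T)=-\mathbf E_\Theta\log P(O|U)/\lambda_0^0$. For each $t$, it equals $\mathbf E_\Theta\ell_t^O(T_t)$ plus a function of $T_{-t}$. With $D_tr=r-\mathbf E_{T_t}r$, (16) gives

$$\mathbf E\big(D_tr-\kappa(T_t,\xi_t)\big)^2=o(1).\tag{17}$$

Call a view-valued function of $T$ *regular* if its type is constant and each slot holds either a constant or a coordinate of $T$. Appendix A.2 proves the following.

**Lemma 3.** For all $K,\varepsilon'>0$ there is $\eta'>0$ with this property. Let $r:\mathcal A^n\to\mathbb R$, and let $\xi_t$ be view-valued functions of $T_{-t}$. Suppose that, for some $0<s\le\eta'$ and on average over $t$,

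$$\|D_tr-\kappa(T_t,\xi_t)\|_2^2\le\eta',\qquad P\big(\xi_t(T)\ne\xi_t(T^{(s)})\big)\le Ks.$$

Then there are a set $\mathcal V$ of at least $(1-\varepsilon')n$ sites and regular functions $\xi_t^*$, $t\in\mathcal V$, with $P(\xi_t\ne\xi_t^*)\le\varepsilon'$. Moreover, one obtains a partial solution on $\mathcal V$ by filling a slot of $t$ with $t'\in\mathcal V$ whenever that slot of $\xi_t^*$ is $T_{t'}$.

Fix $\varepsilon'\le\eta$. By (15), (17) and Markov's inequality, Lemma 3 applies for small $\delta$ to a set of values of $(U,X)$ of probability at least $1-\varepsilon'$. The other values receive no tilt.

### 5.4 Tilting the states

Order the sites, with those outside $\mathcal V$ first, and choose $N$ blocks. For a chosen $h$-block with last site $t$, let $\chi_{t,h}$ be the product of the $h$-th signs of the states $\xi_t^*(h,l)$. It depends on at most $j-1$ earlier states. Draw the states in order, giving $T_t$ the density

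$$f_t=\prod_{h\text{ chosen at }t}\big(1+\theta\,T_t(h)\chi_{t,h}\big)$$

relative to the uniform law. The $N$ signs $T_t(h)\chi_{t,h}$ are independent with mean $\theta$, so this is a tilt. Let $O^\theta$ be the resulting version of $O$.

The derivative of $\Phi$ in direction $\mathbf v$ remains nonpositive under a tilt. Indeed, it exchanges $V_2$ for $V_1$, and their noise is independent of the tilted states. Since $\lambda^0$ lies between $\lambda^Z$ and $\lambda^Y$,

$$I(X;\tilde Y|U)-I(X;\tilde Z|U)\le n\delta b+I(X;O^{-\theta_y}|U)-I(X;O^{\theta_z}|U).\tag{18}$$

To estimate the last two terms, mark each site independently with probability $\gamma=\delta^{3/2}$. Let $Q$ be the marked set and $Q_0$ the marked sites that use $V_0$. Let $T$ be uniform. Set $\tilde T_t=T_t$ at unmarked sites, and draw $\tilde T_t$ from the density $1+(f_t-1)/\gamma$ at marked sites. After averaging over $Q$, the vector $\tilde T$ has the tilted law.

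Given $(U,X,Q,T_{Q^c})$, the divergence of $\tilde T_Q$ from uniform has mean

$$O(n\theta^2/\gamma)=O(n\delta^{5/2}).$$

Call terms of this size *negligible*, and put $\mathcal C=(U,Q,Q_0,O_{Q^c})$. The divergence bound makes both $I(Q;\tilde T|U,X)$ and $I(X;\tilde T_{Q_0}|\mathcal C)$ negligible. The first of these bounds the effect of conditioning on $Q$. The outputs on $Q\setminus Q_0$ carry only $O(n\gamma\delta)$ bits. Thus, up to negligible terms,

$$I(X;O^\theta|U)=I(X;O_{Q^c}|U,Q)+H\big((X_t[\tilde T_t])_{t\in Q_0}\mid\tilde T_{Q_0},\mathcal C\big).\tag{19}$$

The first term does not depend on $\theta$. We bound the entropy from both sides.

Let $\ell_t^-$ be the function $\ell_t$ for the observation $O_{Q^c}$. Let $\ell_t^+$ be the one for $O_{Q^c}$ together with the cores at the marked sites of index less than $t$. The cross-entropy inequality bounds the entropy in (19) above by $\mathbf E\sum_{t\in Q_0}\ell_t^-(\tilde T_t)$.

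For a lower bound, use the chain rule and condition on the earlier marked cores. This gives $\mathbf E\sum_{t\in Q_0}\ell_t^+(\tilde T_t)$, minus a sum of divergences. By the chain rule again, that sum is at most $I(X_Q;\tilde T_{Q_0}|\mathcal C)$, which is negligible.

Both observations are intermediate, because $\gamma\le s$. By (14) and the density of $\tilde T_t$,

$$\mathbf E\sum_{t\in Q_0}\ell_t^\pm(\tilde T_t)=n\gamma b_0+\lambda_0^0\sum_t\mathbf E\big[\ell_t^\pm(T_t)(f_t-1)\,\big|\,t\in Q_0\big]+O(n\gamma\delta).$$

Here $f_t-1=\theta\sum_hT_t(h)\chi_{t,h}+O(\theta^2)$. We make three replacements in the sum.

1. By (16) and the remark after (14), replace $\ell_t^\pm$ by $b_0+\kappa(T_t,\xi_t)$. The error is $o(n\delta^2)$.
2. Replace $\xi_t$ by $\xi_t^*$. The error is $O(n\varepsilon'\delta^2)$.
3. Evaluate $\chi_{t,h}$ at $T$ rather than $\tilde T$. This changes it with probability at most $j\gamma$.

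The signs $T_t(h)$ for distinct $h$ are orthonormal. The definition of $\kappa$ therefore gives, for every chosen block,

$$\mathbf E_T\big[(b_0+\kappa(T_t,\xi_t^*))\,T_t(h)\chi_{t,h}\big]\ge M-G.$$

We have shown that

$$I(X;O^\theta|U)=B_0+\theta B_1+O(n\varepsilon'\delta^2)+o(n\delta^2),$$

where $B_0$ and $B_1$ do not depend on $\theta$, and $B_1\ge(1-\varepsilon')(M-G)N$. Substitute this in (18). Choosing first $\varepsilon'$ and then $\delta$ small proves Lemma 2. ∎

## 6. Degraded Channels

We now prove Proposition 2. Put $\tau=2\log(1/\delta)$, and add two strings of $L'=\tau/\delta^3$ bits to each input letter. The weak channel ignores them.

The strong receiver now sees the *same* core output as the weak one, so its probabilities are $\lambda^Z$. It still sees the extra bits. It also sees the first new string when $V_0$ is used, neither string when $V_1$ is used, and both when $V_2$ is used. Call this channel $W_1'$. The weak output is a physically degraded version of its output.

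Let $n_t\in\{1,0,2\}$ be the number of strings seen at site $t$. The logarithmic likelihood ratio of $\lambda^Y$ to $\lambda^Z$ at that site is exactly $\tau(1-n_t)$. Define

$$D_0=D(\lambda^Y\|\lambda^Z)=\tau(\delta-\delta^3),\qquad E_y=D_0+\delta^6,\qquad R_y'=R_y+L'-D_0/\delta^3.$$

The private rate is $R_y'$, and the common rate is unchanged. All these numbers are rational.

*Converse.* Changing the strong receiver's probabilities to $\lambda^Y$ costs $D_0<E_y$ per letter. After this change, the new strings supply at most $L'(1-\delta+\delta^3)=R_y'-R_y$ bits per letter on average. Hence (11) and (12) hold with $\tilde Y$ equal to the untilted core output of $W_1$. The argument of Section 5, with $\theta_y=0$, proves (b) and (c).

*Attainability.* Use the ensemble of Section 4, with $\varrho$ chosen for strong exponent zero, and make the new strings uniform and independent of the rest. The weak decoder's bound is unchanged.

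For a test channel, let $kx'$ and $kx$ be the divergences of its noise law from those of $W_1'$ and $W_1$. Then

$$k(x'-x)=\tau\sum_t(1-\mathbf E_Vn_t).$$

The new strings add $L'\sum_tn_t$ to both information densities of Section 4.3. Its mean per letter is $L'+(x-x')/\delta^3$. So (8) becomes

$$\tfrac1kI_V(X;Y|U)-R_y'\ \ge\ \delta^2-\psi(x)+\frac x{\delta^3}+\frac{D_0-x'}{\delta^3}.$$

We have $\psi(x)-x/\delta^3\le O(\delta^3)$ for all $x\ge0$. After a computable decrease of $\delta_0$, the right side thus exceeds $(E_y-x')/\delta^3$. This is at least $E_y-x'$ whenever $x'\le E_y$. The same calculation applies to (9), with margin $\delta d$ in place of $\delta^2$. Hence $E_s>kE_y$. ∎

## Appendix

### A.1 Proof of Lemma 1

We use three kinds of *elementary* channels: the identity, the parity $X_{\oplus A}$ of a nonempty set $A$ of bits, and a noisy bit. The noisy bit uses a binary symmetric channel with crossover $1/4$ with probability $4/7$, and crossover $1/3$ otherwise. The choice is revealed.

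The information of the noisy bit is $\varphi(H_i)$, where $\varphi$ is convex by Mrs. Gerber's lemma [17]. Direct calculation gives $\varphi(0)=0$, $7\varphi(1)=1$ and $7\varphi(1/2)=0.401\ldots<5/12$. Convexity yields

$$7\varphi(u)-u\le-\tfrac16\min(u,1-u).\tag{20}$$

For any $F$, the information of each elementary channel is within $\Delta_F(p)$ of its value at a law with $\Delta_F=0$. For a parity, that value is $\mathcal I\{A\cap F\ne\emptyset\}$, where $\mathcal I$ is the indicator. The claim follows from

$$H(X_{\oplus A})\le\sum_{i\in A}H_i,\qquad H(X_{\oplus A})\ge H(X_i|X_{-i})\ge H(p)-\sum_{i'\ne i}H_{i'}\quad(i\in A).$$

For the noisy bit it follows from data processing. For the identity, and for each $H(X[a])$, it follows from subadditivity. In particular $|J_0|,|J_3|\le\Delta$.

The functions $F\mapsto\mathcal I\{A\cap F\ne\emptyset\}$, together with a constant, span all functions of $F$. Choose integers with

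$$-\mathcal I\{F\text{ is not a pattern}\}=w_0+\sum_Aw_A\,\mathcal I\{A\cap F\ne\emptyset\},$$

and let $w=\sum_A|w_A|$. Define

$$\Psi(p)=w_0+\sum_Aw_AH(X_{\oplus A})+(w+1)\Big[6\sum_i\big(7\varphi(H_i)-H_i\big)+H(p)-\sum_iH_i\Big].$$

For $F_p=\{i:H_i>1/2\}$, (20) shows that the bracket is at most $-\Delta_{F_p}(p)$. Since $\Delta\le2d$,

$$\Psi(p)\le-\mathcal I\{F_p\text{ is not a pattern}\}-\Delta_{F_p}(p)\le-\Delta(p)/(2d).$$

Also, $\Psi=0$ wherever $\Delta=0$.

Write $\Psi=w_0+\Psi_1-\Psi_2$, where $\Psi_1$ and $\Psi_2$ are nonnegative combinations of elementary informations. Let $\Psi_1(F)\ge0$ be the value of $\Psi_1$ at the pattern $F$. Add to both $\Psi_1$ and $\Psi_2$ the term

$$\sum_{\text{patterns }F}\Psi_1(F)\,H(X_{\oplus F^c}).$$

Patterns have equal size, so $H(X_{\oplus F^c})$ is zero at $F$ and one at every other pattern. Both modified functions are therefore constant on the patterns.

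Divide them by a common integer exceeding their total weights. They become the informations of mixtures $V_1,V_2$ of elementary channels and a useless channel, with the choice revealed. Let $b_1,b_2$ be their values on the patterns. The stated inequalities follow. The row property holds for each elementary channel, and hence for the mixtures. ∎

### A.2 Proof of Lemma 3

Let $\varepsilon_1$ be small. In this proof, constants in $O(\varepsilon_1)$ depend only on $\kappa$ and $m$, and $\eta'$ is chosen last.

**Step 1: few relevant coordinates.** All but $\varepsilon_1n$ sites have noise sensitivity at most $Ks/\varepsilon_1$. Regard the $\pm1$ indicator of a value of such a $\xi_t$ as a function on $\{\pm1\}^{qn}$. A character of degree above $\ell$ meets at least $\ell/q$ sites. If $s\ell\le q$, the Fourier weight above degree $\ell$ is therefore at most $4qK/(\varepsilon_1\ell)$.

Choose $\ell$ large and apply the junta theorem to each indicator. Then $\xi_t$ is $\varepsilon_1$-close to a function of a set $J_t\not\ni t$ of at most $J$ sites, where $J$ does not depend on $\eta'$.

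**Step 2: a graph of bounded degree.** Let $r=\sum_Ar_A$ be the Efron–Stein decomposition over sites, so that $D_tr=\sum_{A\ni t}r_A$. Join $t$ and $t'$ if

$$\sum_{A\ni t,t',\ |A|\le J+1}\|r_A\|_2^2\ge\varepsilon_1/J.$$

The degree of $t$ is at most $J^2\|D_tr\|_2^2/\varepsilon_1$.

Call $t$ *accurate* if $\|D_tr-\kappa(T_t,\xi_t)\|_2^2\le\sqrt{\eta'}$. The number of inaccurate sites and their total degree, divided by $n$, tend to zero with $\eta'$. Let $\mathcal V$ consist of the sites that pass Step 1, are accurate, and have only accurate neighbors. Then $|\mathcal V|\ge(1-2\varepsilon_1)n$, and the neighborhoods $\mathcal N_t$, $t\in\mathcal V$, have size bounded independently of $\eta'$.

For $t\in\mathcal V$, the weight of $D_tr$ on sets not contained in $J_t\cup\{t\}$ is $O(\varepsilon_1)$. Subsets of $J_t\cup\{t\}$ containing a non-neighbor contribute at most $\varepsilon_1$. The functions $\kappa(\cdot,\xi)$ are distinct and integer-valued. Hence $\xi_t$ is $O(\varepsilon_1)$-close to a function of $T_{\mathcal N_t}$.

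**Step 3: two-dimensional slices.** Fix all states except $a=T_t$ and $a'=T_{t'}$. Call the slice *exact* if both approximations $D_tr\approx\kappa(T_t,\xi_t)$ and $D_{t'}r\approx\kappa(T_{t'},\xi_{t'})$ have error below $1/8$ throughout it.

The functions $D_tr$ and $D_{t'}r$ have the same mixed second differences on a slice. On an exact slice, integrality and (P) show that the same is true of $\mathbf k(a,\xi_t(a'))$ and $\mathbf k(a',\xi_{t'}(a))$. Since $\sum_au_a=0$,

$$\mathbf k(a,\xi_t(a'))-\operatorname{mean}_{a'}\mathbf k(a,\xi_t(a'))=\mathbf k(a',\xi_{t'}(a))-\operatorname{mean}_a\mathbf k(a',\xi_{t'}(a)).\tag{21}$$

In the first component of (21), one side has the factor $u_a$ and the other has $u_{a'}$. Taking $a\ne a'$ shows that both vanish. So both types are constant on the slice. Let their positions be $i$ and $i'$.

If $i=i'$, the same argument shows that all slots are constant. Suppose $i\ne i'$, and consider component $h$. After removing the factor $u_a$, the tensor of $t$ has the form $u_{\phi(a')}\otimes w(a')$. Here $\phi(a')$ is the state in slot $(h,i')$, and $w(a')$ encodes the color and the remaining $h$-slots. Contracting factor $i$ in (21) gives a fixed tensor $w$ with

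$$u_{\phi(a')}\otimes w(a')=\text{const}+u_{a'}\otimes w.\tag{22}$$

The symmetric identity for $t'$ holds with the same $w$. If $w=0$, all $h$-slots of both sites are constant.

If $w\ne0$, project the last factor of (22) orthogonally to $w$. The result is constant in $a'$. A nonzero result would make $\phi$ constant, and hence all differences $u_{a'}-u_{a''}$ parallel, which is false. So every $w(a')$ is parallel to $w$.

Distinct tensors of this form are not parallel, so $w(a')$ is constant. Taking differences in (22) gives $\{\phi(a'),\phi(a'')\}=\{a',a''\}$ for all pairs. As $m\ge3$, $\phi$ is the identity. By symmetry we have proved:

> On an exact slice, either all $h$-slots of both sites are constant, or the following holds. Slot $(h,i')$ of $t$ is $T_{t'}$, slot $(h,i)$ of $t'$ is $T_t$, and their colors and remaining $h$-slots are constant and agree.

**Step 4: regular views.** For $t\in\mathcal V$, fix the states outside $\mathcal N_t\cup\{t\}$ at random. With probability tending to one as $\eta'\to0$, all slices through $t$ in the remaining subcube are exact. On such a subcube the type is constant, and each slot is constant or the identity along every coordinate line.

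A function with this property is a constant or a coordinate. Indeed, suppose $f(y,z_0)=y$ for all $y$ in a two-dimensional slice. For $y\ne z_0$, the function $f(y,\cdot)$ cannot be the identity, so it is constantly $y$. Every $f(\cdot,z)$ is then nonconstant, and hence the identity. This propagates to all parallel lines.

Thus $\xi_t$ is regular on these subcubes. By Step 2, its restriction to one of them defines a regular $\xi_t^*$ that is $O(\varepsilon_1)$-close to $\xi_t$.

**Step 5: consistency.** Suppose that an $h$-slot of $\xi_t^*$ is $T_{t'}$, with $t,t'\in\mathcal V$. With probability $1-O(\varepsilon_1)$, a random $(t,t')$-slice is exact and both views equal their regular versions throughout it. Two different constants or coordinates agree with probability at most $1/m$.

For small $\varepsilon_1$, Step 3 therefore shows that the $j$-tuples $\mathbf a_h$ of $t$ and $t'$ are identical as functions of $T$. It also shows that their colors agree, and that each site appears in its own position. The sites of $\mathcal V$ appearing in these tuples thus form a partition into $h$-blocks. Equivalent slots hold identical functions, so they are filled alike. This is a partial solution. ∎

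### A.3 From subgroup tests to systems

Given $(\mathcal K,\mathcal D)$, let $\mathcal B$ be a ball about the identity of the free group that contains $\mathcal K$ and the generators. Take $j=3$ and names $h=(w,w')\in\mathcal B^2$.

For such a name put $(z_1,z_2,z_3)=(1,w,w')$. Give slot $(h,l)$ of a site in position $i$ the label $z_lz_i^{-1}$. In every type, slots with the same $l$ and the same label are equivalent. Use $2|\mathcal K|+1$ colors and the following types.

- In position 3, the colors are arbitrary.
- In position 2, all names have the same color.
- In position 1, the color of $(w,w')$ is some $c_w$, and $\mathcal K_\sigma=\{w\in\mathcal K:c_w=c_1\}$ must belong to $\mathcal D$. For $w\in\mathcal K_\sigma$, the slots with $l=2$ and labels $w$ and $1$ are also equivalent.

Suppose all points of a finite action pass. Color the points so that $v$ and $wv$ have different colors whenever $w\in\mathcal K$ and $wv\ne v$. This is possible because the relevant graph has degree at most $2|\mathcal K|$. Take three copies of each point and the blocks $\{(v,1),(wv,2),(w'v,3)\}$, each with the color of $wv$. All slots are filled, so $\beta_k=1/3$ for some $k$.

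Conversely, consider a partial solution on $n$ sites with at most $(1/3+\eta)qn$ blocks. Only $O(\eta n)$ sites have an empty slot, and $(1/3-O(\eta))n$ or more sites have position 1.

The labeled slots define partial injections $A_w$ from position 1 to 2, $B_w$ from 1 to 3, and $C_g$ from 2 to 3. Outside $O(\eta n)$ sites they satisfy $C_{w'w^{-1}}A_w=B_{w'}$. Hence $C_1A_{gw}=C_gA_w$ whenever $g,w,gw\in\mathcal B$. Comparing with the case $w=1$, the maps $\pi_w=A_1^{-1}A_w$ satisfy $\pi_{gw}=\pi_g\pi_w$ outside $O(\eta n)$ sites.

Extend the maps $\pi_g$ for the generators to permutations of the position-1 sites. At all but $O(\eta n)$ of these sites, every $w\in\mathcal B$ then acts as $\pi_w$. At such a site, $w\in\mathcal K_\sigma$ fixes the site by the additional equivalence. A word $w\in\mathcal K\setminus\mathcal K_\sigma$ moves it, because $A_w$ and $A_1$ lead to different colors.

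So all but a fraction $O(\eta)$ of the points pass. If the machine does not halt, $\eta$ is bounded away from zero, and $\beta>1/3$. ∎
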